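\documentclass{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\nset}{{\underline n}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A geometrisation of $\N$-manifolds by Grassmann points}
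\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Heuer and Jotz that the category of $[n]$-manifolds is equivalent to the category of symmetric $n$-fold vector bundles. The equivalence sends an $[n]$-manifold to its set of points with values in the exterior algebra on $n$ generators. One average over $S_n$ shows that this functor is essentially surjective, and a second one shows that it is full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $[n]$-manifold is a smooth manifold with a sheaf of graded commutative algebras that is locally free on generators of degrees $1,\ldots,n$. For $n=1$ this is the same as a vector bundle, and for $n=2$ it is the same as a double vector bundle with an involution \cite{dCM15,Jotz18}. Heuer and Jotz \cite{HeJo23} extended these correspondences to all degrees: $[n]$-manifolds are equivalent to $n$-fold vector bundles with a signed action of $S_n$, called \emph{symmetric} $n$-fold vector bundles. Their proof has two long parts. One constructs a symmetric decomposition by a recursion over iterated cores. The other compares the cocycles of the two structures by a calculus of signed partitions.

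The goal of this paper is to replace each part by a short direct argument. Let $\Lambda$ be the exterior algebra on generators $\theta_1,\ldots,\theta_n$ of degree $1$, and let $\G(\M)$ be the set of $\Lambda$-valued points of an $[n]$-manifold $\M$. Rescaling the $\theta_i$ gives $n$ vector bundle structures on $\G(\M)$, and permuting them gives the signed action of $S_n$. The signs come from the product of $\Lambda$ and never have to be computed. Two facts show that $\G$ is an equivalence.
\begin{enumerate}
\item An explicit formula maps every $n$-fold vector bundle isomorphically to its linear approximation. The target is a vector bundle over the base, so this isomorphism can be averaged over $S_n$.
\item For $k\leq n$, the functions of degree $k$ on $\M$ are the maps $\G(\M)\to\Lambda^k$ that respect rescalings and permutations. This is because the average of a monomial in the coordinates of $\G(\M)$ is a multiple of a monomial in the generators of $\M$.
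\end{enumerate}
The proof starts from the definitions of \cite{HeJo23}. The only tools are Taylor's formula, the inverse function theorem and Whitney's embedding theorem. No result on charts or splittings of multiple vector bundles or of $\N$-manifolds is assumed.

\subsection*{Outline and main results}
Section \ref{sec_nman} recalls $[n]$-manifolds and defines their $\Lambda$-points. Section \ref{sec_nvb} linearises $n$-fold vector bundles. Section \ref{sec_sym} deduces the existence of symmetric decompositions (Theorem \ref{thm_dec}) and constructs the functor $\G$. Section \ref{sec_eq} proves the equivalence (Theorem \ref{thm_main}), and then checks that it is the one defined with cocycles in \cite{HeJo23}.

\subsection*{Relation to other work}
The purely even analogue of the theorem is due to Bruce, Grabowski and Rotkiewicz \cite{BGR16}. Two proofs of the graded statement have appeared since \cite{HeJo23}. Grabowska, Grabowski and Rotkiewicz \cite{GGR25} work with the more general $\N$-weighted superbundles. They compose a polarisation functor, built from iterated tangent bundles, with a total parity reversion, and they use adapted coordinates on symmetric multiple vector bundles. Vishnyakova \cite{Vi24} goes through a category of multiplicity-free manifolds, in which she constructs a covering of a graded manifold with deck group $S_n$. Both papers take the existence of homogeneous charts on $n$-fold vector bundles from \cite{GrRo09}. The proof below needs neither this result nor an intermediate category.

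Several of its ideas come from elsewhere. The closest one is in \cite{Vi24}: Proposition \ref{prop_functions} is a $\Lambda$-valued form of Vishnyakova's theorem that the invariant functions on her covering are the graded functions, and \eqref{eq_coordinates} corresponds to her covering map. Points with values in Grassmann algebras are a standard tool of supergeometry \cite{Schwarz84,Voronov84}, modelled on Weil's near points (see \cite{KMS93}). Sch\"utt \cite{Schuett18} shows that for a supermanifold they form multilinear bundles. The description of multiple vector bundles by their scalar multiplications, Lemma \ref{lem_homogeneous}, and the use of Taylor coefficients of these multiplications to linearise them are due to Grabowski and Rotkiewicz \cite{GrRo09,GrRo12}; see also Meinrenken \cite{Me21}. The conclusion of Proposition \ref{prop_lin} is thus known (see also \cite{HeJo20}), and it is reproved here in a form suited to averaging. Averaging a linearising map is Bochner's device \cite{Bochner45}. The contribution of this paper is the short route to the theorem that these ideas give when they are combined.

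\subsection{Notation and conventions}
Manifolds are smooth, Hausdorff, second countable and of constant dimension. Fix $n\geq1$ and write $\nset=\{1,\ldots,n\}$. For $I\subseteq\nset$ and $t\in\R^n$ set $t^I=\prod_{i\in I}t_i$. For a smooth vector-valued function $g(t)$ on $\R^n$ set
\[
\partial_I\,g(t):=\Bigl(\prod_{i\in I}\frac{\partial}{\partial t_i}\Bigr)g\,\Big|_{t=0},
\]
which is the coefficient of $t^I$ in the Taylor series of $g$ at $0$. The group $S_n$ acts on $\R^n$ by $(\sigma t)_{\sigma(i)}=t_i$.

The algebra $\Lambda=\bigoplus_k\Lambda^k$ has the basis $(\theta_I)_{I\subseteq\nset}$, where $\theta_I$ is the product of the $\theta_i$, $i\in I$, in increasing order. Define algebra endomorphisms of $\Lambda$ by $h_t(\theta_i)=t_i\theta_i$ and $\Psi_\sigma(\theta_i)=\theta_{\sigma(i)}$. Then
\[
h_t(\theta_I)=t^I\theta_I,\qquad \Psi_\sigma(\theta_I)=\epsilon(\sigma,I)\,\theta_{\sigma(I)},\qquad \Psi_\sigma\circ h_t=h_{\sigma t}\circ\Psi_\sigma,
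\]
where $\epsilon(\sigma,I)$ is $-1$ to the number of inversions of $\sigma|_I$.

Other spaces below carry operators that are also written $h_t$ and $\Psi_\sigma$. A map between such spaces is \textbf{homogeneous} if it is smooth and commutes with all $h_t$. It is \textbf{equivariant} if in addition it commutes with all $\Psi_\sigma$.

\section{$\N$-manifolds and their Grassmann points}\label{sec_nman}

This section fixes the notation for $[n]$-manifolds and defines the functor $\G$ on the level of sets.

An \textbf{$[n]$-manifold} $\M$ is a manifold $M$ with a sheaf $\cO=\bigoplus_{k\geq0}\cO^k$ of graded commutative unital algebras, such that $\cO^0=C^\infty_M$ and $\cO$ is locally freely generated over $\cO^0$ by finitely many elements $\xi^a$ of degrees $d_a\in\nset$. The number of generators in each degree is fixed. An open set $U\subseteq M$ with such generators is a \textbf{chart}. A \textbf{morphism} $\mu\colon\M\to\mathcal N$ is a smooth map $\mu_0\colon M\to N$ with a morphism $\mu^\star$ of sheaves of graded algebras over $\mu_0^*$. If $\mathcal N$ consists of one chart, then by freeness $\mu^\star$ can be prescribed arbitrarily on the generators, subject to their degrees. The resulting category is $\mathsf{[n]Man}$.

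Vector bundles $A_1,\ldots,A_n$ over $M$ define the \textbf{split} $[n]$-manifold $\bigoplus_kA_k[-k]$, whose sheaf is freely generated by the sections of $A_k^*$ in degree $k$. Every $[n]$-manifold is split over each of its charts.

\begin{definition}
A \textbf{$\Lambda$-point} of $\M$ over $m\in M$ is a morphism of graded algebras $\lambda\colon\cO_m\to\Lambda$ on the stalk at $m$, which in degree $0$ is the evaluation at $m$. The set of all $\Lambda$-points is $\G(\M)$, with projection $\pi\colon\G(\M)\to M$. It carries the operators $\lambda\mapsto h_t\circ\lambda$ and $\lambda\mapsto\Psi_\sigma\circ\lambda$. A morphism $\mu$ induces the map $\G(\mu)\colon\lambda\mapsto\lambda\circ\mu^\star$.
\end{definition}

A function $f\in\cO^k(U)$ defines
\[
\widehat f\colon\G(\M)|_U\to\Lambda^k,\qquad\widehat f(\lambda)=\lambda(f).
\]
By construction $\G$ respects compositions, the maps $\G(\mu)$ and $\widehat f$ commute with all $h_t$ and $\Psi_\sigma$, and
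\begin{equation}\label{eq_hat}
\widehat{fg}=\widehat f\,\widehat g,\qquad \widehat{\mu^\star f}=\widehat f\circ\G(\mu).
\end{equation}

By freeness, a $\Lambda$-point of a split $[n]$-manifold over $m$ is an arbitrary family of linear maps $A_{k,m}^*\to\Lambda^k$. Hence
\begin{equation}\label{eq_split}
\G\Bigl(\bigoplus_{k=1}^nA_k[-k]\Bigr)=\bigoplus_{k=1}^nA_k\otimes\Lambda^k=\bigoplus_{\emptyset\neq I\subseteq\nset}A_{\#I}\,\theta_I,
\end{equation}
with $h_t$ and $\Psi_\sigma$ acting on the factors $\Lambda^k$. In particular, over a chart the maps $\pi$ and $\widehat{\xi^a}$ identify $\G(\M)|_U$ with $U\times\prod_a\Lambda^{d_a}$. The fibre coordinates $x^a_I$ are defined by
\begin{equation}\label{eq_coordinates}
\widehat{\xi^a}=\sum_{\#I=d_a}x^a_I\,\theta_I .
\end{equation}

\section{Multiple vector bundles and linearisations}\label{sec_nvb}

This section describes the morphisms of $n$-fold vector bundles by scalar multiplications, and then compares an $n$-fold vector bundle with its linear approximation.

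\subsection{Scalar multiplications}
As in \cite{HeJo20,HeJo23}, an \textbf{$n$-fold vector bundle} $\E$ consists of manifolds $\E(I)$ for $I\subseteq\nset$ and vector bundles $\E(I)\to\E(I\setminus\{i\})$ for $i\in I$, such that each square of this cube is a double vector bundle. That is, in each square the structure maps of one vector bundle structure are morphisms for the other one. A \textbf{morphism} $\E\to\F$ is a family of smooth maps $\E(I)\to\F(I)$ that is a vector bundle morphism along each edge. Write $E=\E(\nset)$, $F=\F(\nset)$ and $M=\E(\emptyset)$.

In each square, the zero sections and the scalar multiplications of one structure commute with those of the other. So the zero sections embed each $\E(I)$ in $E$, independently of their order, and $\E(I)$ is from now on a submanifold of $E$. Let $h^i_s$ be the multiplication by $s\in\R$ in $E\to\E(\nset\setminus\{i\})$, and set
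\[
h_t=h^1_{t_1}\circ\cdots\circ h^n_{t_n},\qquad\text{so that}\qquad h_t\circ h_u=h_{tu}\quad\text{for }t,u\in\R^n .
\]
For $i\in I$, the map $h^i_s$ restricts to the scalar multiplication of $\E(I)\to\E(I\setminus\{i\})$, and $h^i_0$ restricts to its projection. Hence $\E(I)=h_{1_I}(E)$, where $1_I\in\R^n$ is the indicator vector of $I$, and $\pi:=h_0\colon E\to M$ is a submersion.

\begin{lemma}\label{lem_homogeneous}
Morphisms $\E\to\F$ are the same as homogeneous maps $E\to F$.
\end{lemma}

\begin{proof}
The top component of a morphism is homogeneous, and the other components are its restrictions. Conversely, a homogeneous map sends $\E(I)=h_{1_I}(E)$ to $\F(I)$ and commutes with all projections. On a fibre of an edge it is a smooth map $f$ of vector spaces with $f(sv)=sf(v)$. Differentiating at $s=0$ gives $f(v)=T_0f(v)$, so $f$ is linear.
\end{proof}

The \textbf{building bundles} of $\E$, written $\E^I_I$ in \cite{HeJo23}, are
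\[
E_I=\{e\in\E(I)\mid h^i_0(e)=\pi(e)\text{ for all }i\in I\},\qquad\emptyset\neq I\subseteq\nset,
\]
with the linear operations of any of the edges $\E(I)\to\E(I\setminus\{i\})$. Proposition \ref{prop_lin} shows in particular that they are vector bundles over $M$.

\begin{example}\label{ex_dec}
A vector bundle $L=\bigoplus_{\emptyset\neq I\subseteq\nset}L_I$ over $M$ is the total space of the \textbf{decomposed} $n$-fold vector bundle $J\mapsto\bigoplus_{I\subseteq J}L_I$. Here $h_t$ is linear and equals $t^I$ on $L_I$. The building bundles are the $L_I$.
\end{example}

\subsection{Linearisations}
Each $m\in M$ is fixed by all $h_t$. A local trivialisation of the $i$-th vector bundle structure of $E$ shows that $T_mh^i_s=P_i+s(1-P_i)$, with $P_i=T_mh^i_0$. The $P_i$ are commuting projections, and their joint eigenspaces split $TE|_M$ into subbundles
\[
TE|_M=TM\oplus L,\qquad L=\bigoplus_{\emptyset\neq I\subseteq\nset}L_I,\qquad Th_t=t^I\ \text{ on }L_I .
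\]
The ranks are constant, since $\dim\E(J)=\dim M+\sum_{I\subseteq J}\rk L_I$ for all $J$. The fibre $L_m=\ker T_m\pi$ is the tangent space of $\pi\inv(m)$ at $m$. The bundle $L$, seen as in Example \ref{ex_dec}, is the \textbf{linear approximation} of $\E$.

\begin{definition}
A \textbf{linearisation} of $\E$ is a homogeneous map $\Phi\colon E\to L$ over $\id_M$ such that, for each $m\in M$, the derivative of $\Phi\colon\pi\inv(m)\to L_m$ at $m$ is $\id_{L_m}$.
\end{definition}

\begin{proposition}\label{prop_lin}
Every $n$-fold vector bundle has a linearisation, and every linearisation is an isomorphism of $n$-fold vector bundles.
\end{proposition}

\begin{proof}
Embed $E$ in some $\R^D$, so that $L_m\subseteq\R^D$ for all $m$. Let $q_{m,I}$ be the $L_I$-component of the orthogonal projection $\R^D\to L_m$, and define the smooth map
\[
\Phi(e)=\sum_{\emptyset\neq I\subseteq\nset}q_{\pi(e),I}\bigl(\partial_I\,h_t(e)\bigr).
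\]
It is homogeneous, because $\pi\circ h_u=\pi$ and $\partial_I\,h_{tu}(e)=u^I\,\partial_I\,h_t(e)$. The derivative of $e\mapsto\partial_I\,h_t(e)$ at $m$ in a direction $v\in L_J$ is $\partial_I(t^Jv)$. This is $v$ for $I=J$ and $0$ otherwise. So $\Phi$ is a linearisation.

Now let $\Phi$ be any linearisation and take $m\in M$. By homogeneity $\Phi|_M$ is the zero section, so $T_m\Phi$ is the identity of $T_mM\oplus L_m$. Hence $\Phi$ maps a neighbourhood $W$ of $m$ diffeomorphically onto a neighbourhood $W'$ of $0_m$. For $s\neq0$ the maps $c_s=h_{(s,\ldots,s)}$ are diffeomorphisms of $E$ and of $L$ that commute with $\Phi$. So $\Phi$ maps $c_s\inv(W)$ diffeomorphically onto $c_s\inv(W')$. As $s\to0$, the maps $c_s$ contract the fibres over $m$ to $m$ and $0_m$. Any two points of $\pi\inv(m)$ and any point of $L_m$ therefore lie in $c_s\inv(W)$ and $c_s\inv(W')$ for small $s$. Thus $\Phi$ is a bijective local diffeomorphism. Its inverse is homogeneous too, and Lemma \ref{lem_homogeneous} applies to both maps.
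\end{proof}

\section{Symmetric $n$-fold vector bundles and their decompositions}\label{sec_sym}

This section adds the action of $S_n$. It shows that all symmetric $n$-fold vector bundles are of the form \eqref{eq_split}, and that $\G$ takes values in their category.

\subsection{Definition}
In \cite{HeJo23} the action consists of morphisms $\Psi_\sigma$ from $\E$ to its flip $I\mapsto\E(\sigma(I))$. The $i$-th scalar multiplication of the flip is $h^{\sigma(i)}$, so by Lemma \ref{lem_homogeneous} the definition given there reads as follows.

\begin{definition}\label{def_sym}
A \textbf{symmetric $n$-fold vector bundle} is an $n$-fold vector bundle $\E$ whose building bundles are identified as $E_I=A_{\#I}$, for vector bundles $A_1,\ldots,A_n$ over $M$, together with a smooth left action $\Psi$ of $S_n$ on $E$ such that
\begin{enumerate}
\item[(a)] $\Psi_\sigma\circ h_t=h_{\sigma t}\circ\Psi_\sigma$ for all $\sigma$ and $t$,
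\item[(b)] $\Psi_\sigma\colon E_I\to E_{\sigma(I)}$ equals $\epsilon(\sigma,I)\cdot\id_{A_{\#I}}$ for all $\sigma$ and $I\neq\emptyset$.
\end{enumerate}
The morphisms are the equivariant maps of the total spaces. The resulting category is $\mathsf{SnVB}$.
\end{definition}

By (b), $\Psi_\sigma$ fixes $M$ pointwise, and so $\pi\circ\Psi_\sigma=\pi$ by (a). The basic example is the bundle $\bigoplus_kA_k\otimes\Lambda^k$ of \eqref{eq_split}. It is the \textbf{decomposed symmetric $n$-fold vector bundle} defined by $A_1,\ldots,A_n$.

\subsection{Symmetric decompositions}

\begin{theorem}\label{thm_dec}
A symmetric $n$-fold vector bundle with building bundles $A_1,\ldots,A_n$ is isomorphic in $\mathsf{SnVB}$ to $\bigoplus_kA_k\otimes\Lambda^k$, by a map that is the identity on the building bundles.
\end{theorem}

\begin{proof}
The derivatives $\Psi^L_\sigma:=T\Psi_\sigma|_L$ define a linear action of $S_n$ on $L$ that satisfies (a). If $\Phi$ is a linearisation, then so is $(\Psi^L_\sigma)\inv\circ\Phi\circ\Psi_\sigma$. The $h_t$ are linear on $L$, so an average of linearisations is again one. Hence
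\[
\overline\Phi=\frac1{n!}\sum_{\sigma\in S_n}(\Psi^L_\sigma)\inv\circ\Phi\circ\Psi_\sigma
\]
is a linearisation, and $\overline\Phi\circ\Psi_\sigma=\Psi_\sigma^L\circ\overline\Phi$ for all $\sigma$. By Proposition \ref{prop_lin} it is an isomorphism, so it identifies $A_{\#I}=E_I$ with $L_I$. By (b), $\Psi^L_\sigma\colon L_I\to L_{\sigma(I)}$ then becomes $\epsilon(\sigma,I)\cdot\id$. Since $\Psi^L_\sigma$ is linear, this identifies $L$ equivariantly with $\bigoplus_IA_{\#I}\,\theta_I$.
\end{proof}

\subsection{The geometrisation functor}

\begin{proposition}\label{prop_functor}
The identifications \eqref{eq_split} over the charts of $\M$ make $\G(\M)$ a symmetric $n$-fold vector bundle, and $\G$ a functor $\mathsf{[n]Man}\to\mathsf{SnVB}$. The maps $\widehat f$ are equivariant.
\end{proposition}

\begin{proof}
Over a chart, $\widehat f$ is a polynomial in the $x^a_I$ with smooth coefficients by \eqref{eq_hat}. So it is smooth, and hence equivariant. For a morphism $\mu$ between charts, with generators $\zeta^b$ on the target, the components of $\G(\mu)$ are $\mu_0\circ\pi$ and the $\widehat{\mu^\star\zeta^b}$. So $\G(\mu)$ is equivariant as well, and it is a morphism by Lemma \ref{lem_homogeneous}.

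Applied to the changes of charts of $\M$, this shows that the local $n$-fold vector bundle structures on $\G(\M)$ agree on overlaps. The local identifications $E_I=E_J$ for $\#I=\#J$ agree too, because they are given by $\Psi_\sigma$ for any $\sigma$ that maps $I$ increasingly onto $J$. Conditions (a) and (b), and the smoothness of $\G(\mu)$ for a general $\mu$, are local over the base.
\end{proof}

\section{The equivalence of the two categories}\label{sec_eq}

This section recovers the functions of $\M$ from $\G(\M)$ and deduces the main theorem.

\subsection{Graded functions as equivariant maps}

\begin{proposition}\label{prop_functions}
Let $\M$ be an $[n]$-manifold, $U\subseteq M$ open and $1\leq k\leq n$. Then $f\mapsto\widehat f$ is a bijection from $\cO^k(U)$ to the set of equivariant maps $\G(\M)|_U\to\Lambda^k$.
\end{proposition}

\begin{proof}
The map is a $C^\infty_M$-linear morphism of sheaves, so assume that $U$ is a chart with generators $\xi^a$.

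\emph{Injectivity.} A basis of $\cO^k(U)$ is given by the ordered monomials $\xi^\alpha=\prod_a(\xi^a)^{\alpha_a}$ of degree $k$, with $\alpha_a\leq1$ for odd $d_a$. Fix such an $\alpha$ and a point $m\in U$. Since $k\leq n$, there are pairwise disjoint sets $I_{a,j}\subseteq\nset$, for all $a$ and $1\leq j\leq\alpha_a$, with $\#I_{a,j}=d_a$. Let $\lambda$ be the $\Lambda$-point over $m$ with $\lambda(\xi^a)=\sum_j\theta_{I_{a,j}}$. Each summand squares to zero, so
\[
\lambda(\xi^a)^{\alpha_a+1}=0\qquad\text{and}\qquad\lambda(\xi^\alpha)=\prod_a\Bigl(\alpha_a!\prod_j\theta_{I_{a,j}}\Bigr)\neq0 .
\]
Any other monomial $\xi^\beta$ of degree $k$ has $\beta_a>\alpha_a$ for some $a$, so $\lambda(\xi^\beta)=0$. Hence $\widehat f=0$ forces the coefficient of $\xi^\alpha$ in $f$ to vanish at $m$.

\emph{Surjectivity.} Let $u=\sum_{\#I=k}u_I\theta_I$ be equivariant. Homogeneity means $u_I\circ h_t=t^Iu_I$, so in the coordinates \eqref{eq_coordinates}
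\[
u_I(m,x)=\partial_I\,u_I\bigl(m,(t^Jx^a_J)_{a,J}\bigr).
\]
Expand the right-hand side by Taylor's formula in the fibre coordinates. The coefficient of $t^I$ is a $C^\infty(U)$-linear combination of monomials $x^{a_1}_{I_1}\cdots x^{a_l}_{I_l}$ with $I=I_1\sqcup\ldots\sqcup I_l$. Set $\eta^a_J=x^a_J\theta_J$. As $\theta_{I_1}\cdots\theta_{I_l}=\pm\theta_I$, the map $u$ is a $C^\infty(U)$-linear combination of products
\begin{equation}\label{eq_monomial}
\eta^{a_1}_{I_1}\cdots\eta^{a_l}_{I_l},\qquad I_1,\ldots,I_l\text{ pairwise disjoint},\quad d_{a_1}+\ldots+d_{a_l}=k .
\end{equation}

The group $S_n$ acts on the $C^\infty(U)$-algebra of smooth maps $w\colon\G(\M)|_U\to\Lambda$ by the automorphisms $\sigma\cdot w=\Psi_\sigma\circ w\circ\Psi_\sigma\inv$. This action fixes $u$ and the $\widehat{\xi^a}$. Let $\pr_J$ be the projection of $\Lambda$ onto $\R\theta_J$. Then $\eta^a_J=\pr_J\circ\widehat{\xi^a}$ and $\Psi_\sigma\circ\pr_J\circ\Psi_\sigma\inv=\pr_{\sigma(J)}$, so
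\[
\sigma\cdot\eta^a_J=\eta^a_{\sigma(J)} .
\]
Now $S_n$ is transitive on the tuples $(J_1,\ldots,J_l)$ of pairwise disjoint sets with $\#J_j=d_{a_j}$. The average of \eqref{eq_monomial} over $S_n$ is therefore a constant multiple of
\[
\sum_{J_1,\ldots,J_l\text{ disjoint}}\eta^{a_1}_{J_1}\cdots\eta^{a_l}_{J_l}=\widehat{\xi^{a_1}}\cdots\widehat{\xi^{a_l}},
\]
where the equality holds because the terms with overlapping sets vanish in $\Lambda$. Since $u$ is its own average, \eqref{eq_hat} shows that $u=\widehat f$ for some $f\in\cO^k(U)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
For every $n\geq1$, the functor $\G\colon\mathsf{[n]Man}\to\mathsf{SnVB}$ is an equivalence of categories.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_dec} and \eqref{eq_split}, $\G$ is essentially surjective.

The map $\G(\mu)$ determines $\mu_0$. By \eqref{eq_hat} and Proposition \ref{prop_functions}, it also determines $\mu^\star\zeta$ for each local generator $\zeta$ of the target, since $\zeta$ has degree at most $n$. So $\G$ is faithful.

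Let $\tau\colon\G(\M)\to\G(\mathcal N)$ be a morphism, with base map $\mu_0$. Let $V$ be a chart of $\mathcal N$ with generators $\zeta^b$, and set $U=\mu_0\inv(V)$. The maps $\widehat{\zeta^b}\circ\tau$ are equivariant, so by Proposition \ref{prop_functions} they equal $\widehat{f^b}$ for some $f^b\in\cO^{d_b}(U)$. Let $\mu_V\colon\M|_U\to\mathcal N|_V$ be the morphism over $\mu_0$ with $\mu_V^\star\zeta^b=f^b$. Then $\G(\mu_V)=\tau$ over $U$, because both maps have the same components $\mu_0\circ\pi$ and $\widehat{f^b}$. By faithfulness the $\mu_V$ agree on overlaps, so they glue to a morphism $\mu$ with $\G(\mu)=\tau$. So $\G$ is full.
\end{proof}

\begin{remark}
Theorems \ref{thm_dec} and \ref{thm_main} also reprove the Batchelor-type theorem that every $[n]$-manifold is isomorphic to a split one \cite{BoPo13}.
\end{remark}

\subsection{Comparison with the cocycle functors}
Theorem \ref{thm_main} is now proved. This last part only matches $\G$ with the particular functors of \cite{HeJo23}, which are defined by the following dictionary.

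A morphism $\mu\colon\bigoplus_kA_k[-k]\to\bigoplus_kB_k[-k]$ is written there as a family of graded symmetric bundle maps
\[
\mu_{(i_1,\ldots,i_l)}\colon A_{i_1}\otimes\ldots\otimes A_{i_l}\to B_{i_1+\ldots+i_l},\qquad i_1\leq\ldots\leq i_l ,
\]
with $\mu^\star\zeta=\sum_{i_1+\ldots+i_l=k}\zeta\circ\mu_{(i_1,\ldots,i_l)}$ for $\zeta\in\Gamma(B_k^*)$. Here a product $\xi_1\cdots\xi_l$ of generators of degrees $i_1\leq\ldots\leq i_l$ is read as a multilinear form: the sum of $\xi_1\otimes\ldots\otimes\xi_l$ over all permutations of arguments of equal degree, with Koszul signs. The same family is assigned the map
\begin{equation}\label{eq_dictionary}
\sum_Ia_I\theta_I\ \longmapsto\ \sum_I\ \sum_{\rho=(I_1,\ldots,I_l)}\sgn(\rho)\,\mu_{(\#I_1,\ldots,\#I_l)}(a_{I_1},\ldots,a_{I_l})\,\theta_I
\end{equation}
of decomposed symmetric $n$-fold vector bundles. The inner sum runs over the partitions $\rho$ of $I$, with blocks ordered by size and then lexicographically. The sign of $\rho$ is that of the reordering of $I$ which it defines, that is, $\theta_{I_1}\cdots\theta_{I_l}=\sgn(\rho)\,\theta_I$.

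The geometrisation functor of \cite[Section 6]{HeJo23} applies this dictionary to changes of charts and to local expressions of morphisms, and glues the results. The algebraisation functor $\mathcal A$ does the same in the opposite direction.

\begin{corollary}
The map \eqref{eq_dictionary} is $\G(\mu)$. The geometrisation functor of \cite{HeJo23} is naturally isomorphic to $\G$, and the algebraisation functor $\mathcal A$ is quasi-inverse to it.
\end{corollary}

\begin{proof}
For $\lambda=\sum_Ia_I\theta_I$ and $\xi_1,\ldots,\xi_l$ as above,
\[
\lambda(\xi_1\cdots\xi_l)=\sum_{J_1,\ldots,J_l\text{ disjoint}}\xi_1(a_{J_1})\cdots\xi_l(a_{J_l})\,\theta_{J_1}\cdots\theta_{J_l},
\]
where $\#J_j=i_j$. Collect the tuples that are reorderings of the same partition $\rho=(I_1,\ldots,I_l)$. Reordering the factors $\theta_{J_j}$ produces the Koszul signs, so these terms add up to $(\xi_1\cdots\xi_l)(a_{I_1},\ldots,a_{I_l})\,\theta_{I_1}\cdots\theta_{I_l}$. By linearity this computes $\lambda(\mu^\star\zeta)$ for all $\zeta$, and gives \eqref{eq_dictionary}. So $\G$ is glued from the same local maps as the geometrisation functor of \cite{HeJo23}.

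By Theorem \ref{thm_dec}, every symmetric $n$-fold vector bundle is covered by equivariant charts $U\times\bigoplus_k\R^{r_k}\otimes\Lambda^k$. By Theorem \ref{thm_main}, each change of such charts and each local expression of a morphism is $\G(\mu)$ for a unique $\mu$, compatibly with compositions. These are the morphisms that $\mathcal A$ glues. So $\mathcal A$ is well defined, and the charts give a natural isomorphism $\G\circ\mathcal A\cong\id$. Since $\G$ is fully faithful, $\mathcal A\circ\G\cong\id$ follows.
\end{proof}

\end{document}
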